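\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Fw}{\mathfrak{F}_{\mathrm{w}}}
\newcommand{\Ff}{\mathfrak{F}_{\mathrm{f}}}

\begin{document}

\title{Minimal Spanning Forests of Non-unimodular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the wired and free minimal spanning forests of graphs on
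which a non-unimodular group of automorphisms acts with finitely many orbits.
Every tree of the wired forest is shown to have one end, which answers a
question of Lyons, Peres and Schramm. The wired trees are also shown to have
finite total Haar weight, and an exponential tail bound is given for the number
of descendants of a vertex outside the infinite clusters of a supercritical
percolation. Next, every tree of the free forest is shown to have uncountably
many ends, and the number of free trees is shown to be one or infinite.
Finally, the results are combined with the unimodular theory to give statements
about all quasi-transitive graphs.
\end{abstract}

\section{Introduction}

\subsection{Background}

The minimal spanning tree of a finite graph with distinct edge costs is obtained
by deleting the most expensive edge of every cycle. On an infinite graph one may
or may not count bi-infinite paths as cycles, and two forests result. Both are
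closely tied to Bernoulli percolation.

Fix for the whole paper an infinite, connected, locally finite simple graph
$G=(V,E)$, and let $\{U(e)\}_{e\in E}$ be independent uniform \textbf{labels} in
$[0,1]$. For $S\subseteq V$, write $\partial S$ for the set of edges with exactly
one endpoint in $S$. The \textbf{free minimal spanning forest} $\Ff$ consists of
the edges $e$ whose endpoints are not joined by a path with all labels less than
$U(e)$. The \textbf{wired minimal spanning forest} $\Fw$ consists of the edges
that have the least label in $\partial S$ for some finite $S$. These are the
forests studied in \cite{LPS}. Their components are called free and wired
\textbf{trees}. A \textbf{ray} is a one-sided infinite simple path. Two rays of a
graph belong to the same \textbf{end} if no finite set of vertices separates
their tails. Thus an infinite locally finite tree has one end exactly when it
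contains no bi-infinite simple path.

Fix also a closed group $\Gamma$ of automorphisms of $G$ that is
\textbf{quasi-transitive}, meaning that it has finitely many orbits on $V$. Let
$O$ contain one vertex from each orbit, and let $d$ be the maximum degree of $G$.
The \textbf{weight} $w(x)$ of a vertex is the left Haar measure of its stabilizer
in $\Gamma$, and $w(S):=\sum_{x\in S}w(x)$. If $\Delta$ is the modular function of
$\Gamma$, then $w(\gamma x)=\Delta(\gamma^{-1})w(x)$. Hence the ratios $w(y)/w(x)$
are invariant under $\Gamma$, and $w$ is unbounded when $\Gamma$ is not
unimodular. A set $S$ is \textbf{light} if $w(S)<\infty$ and \textbf{heavy}
otherwise. The mass transport principle reads as follows in this setting.

\begin{theorem}[Mass Transport Theorem \cite{BLPS,LP}]\label{mtp}
If $f:V\times V\to[0,\infty]$ satisfies $f(\gamma x,\gamma y)=f(x,y)$ for all
$\gamma\in\Gamma$ and $x,y\in V$, then
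\[
  \sum_{o\in O}\sum_{y\in V}f(o,y)=\sum_{o\in O}\sum_{x\in V}f(x,o)\frac{w(x)}{w(o)}.
\]
\end{theorem}

When $\Gamma$ is unimodular, much is known. Following work of Alexander \cite{A}
on $\mathbb{Z}^d$, Lyons, Peres and Schramm \cite{LPS} proved that every wired
tree has one end provided that critical percolation has no infinite cluster; see
also \cite{AL}. If the two forests differ, then Tim\'ar proved that every free
tree has infinitely many ends \cite{Tends}, and that the number of free trees is
one or infinite \cite{Tind}. These proofs use unimodularity in an essential way.
The following questions appear in Section~6 of \cite{LPS}.
\begin{enumerate}
\item If the automorphism group of a transitive graph is not unimodular, does
  every wired tree have one end?
\item On a transitive graph, is the number of trees in each forest always one or
  infinite?
\end{enumerate}
For the wired \emph{uniform} spanning forest, the analog of the first question
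was answered in \cite{LMS}, and the trees were shown to be light in \cite{Tang}.
Those arguments depend on electrical networks and Wilson's algorithm. Recent work
on related forests includes \cite{BK}, in the unimodular setting, and \cite{CCT},
where the ordering of the edges is skewed by the weights.

The obstacle in the first question is explained by Murphy's study of point-shifts
on groups \cite{M}. He spreads a unit of mass evenly over a finite set to show
that, on a unimodular group, no finite subset can be selected from an infinite
component in an invariant way. The classification of components follows from this
principle. He also gives a point-shift on the $ax+b$ group for which every
component is infinite and contains a distinguished point, so that the principle
and the classification both fail. A similar failure occurs on graphs. On a
regular tree of degree at least three with one end fixed, the map sending each
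vertex toward that end is invariant, yet every vertex has infinitely many
descendants. No argument using invariance alone can therefore answer the first
question.

\subsection{Results}

\textbf{Except in Section~\ref{sec:unimodular}, $\Gamma$ is assumed to be
non-unimodular.} It need not be the full automorphism group.

One tool is the transport of \cite{M}, with the mass spread in
proportion to $w$. In Section~\ref{sec:basics} this is used in two ways. For heavy
sets it forbids selection, as in the unimodular case. For light sets it succeeds,
and its success shows that the expected number of infinite clusters meeting a
finite set $S$ is of order $|S|$, slightly above the critical point. This second
consequence of non-unimodularity is what replaces the missing selection principle.

Section~\ref{sec:wired} treats the wired forest. Proposition~\ref{complement}
shows that once the infinite $p$-clusters have been removed, what is left does not
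percolate at level $p+\varepsilon$. A second end of a wired tree would produce
such a percolation. The main result, Theorem~\ref{wired}, is that \emph{almost
surely every wired tree has one end and is light}. This answers the first question
affirmatively, for all quasi-transitive graphs. Theorem~\ref{tail} is a
quantitative version: on the event that a vertex lies in no infinite $p$-cluster,
with $p$ supercritical, its number of descendants has an exponential tail.

Section~\ref{sec:free} treats the free forest. Theorem~\ref{freeends} says that
\emph{every free tree has uncountably many ends}, and Theorem~\ref{freenumber}
says that \emph{the number of free trees is one or infinite}. Since there are
infinitely many wired trees, this settles the second question for non-unimodular
graphs.

Section~\ref{sec:unimodular} records what follows for general quasi-transitive
graphs from two recent preprints \cite{O1,O2}. Nothing before that section depends
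on them. The one deep input to the earlier sections is Hutchcroft's theorem
\cite{H20} that light infinite clusters exist just above the critical point.

\section{Percolation basics and notation}\label{sec:basics}

An edge is \textbf{$p$-open} if $U(e)\leq p$ and \textbf{$p$-closed} otherwise.
The components of the graph of $p$-open edges are the \textbf{$p$-clusters}. The
following notation is used throughout.
\begin{itemize}
\item $K_p(A)$ is the union of the $p$-clusters that meet $A\subseteq V$, and
  $K_p(x):=K_p(\{x\})$.
\item $I_p$ is the set of vertices in infinite $p$-clusters.
\item $\tau_p(x,y):=\P(y\in K_p(x))$.
\item $p_c$ is the infimum of the $p$ for which there is a.s.\ an infinite
  $p$-cluster, and $p_u$ is the infimum of those for which there is a.s.\ exactly
  one.
\item $p_t:=\sup\{p:\chi(p)<\infty\}$, where
  \[
    \chi(p):=\max_{x\in V}\sum_{y\in V}\tau_p(x,y)\Big(\frac{w(y)}{w(x)}\Big)^{1/2}.
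  \]
\end{itemize}
A random object is \textbf{flow-adapted} if it is a measurable function of the
labels that commutes with the action of $\Gamma$. The orbits of $\Gamma$ are
infinite, so the labels are ergodic: invariant events have probability $0$ or $1$.

The percolation results that will be quoted are collected here. Only (a) and (b)
are needed for the wired forest.

\begin{theorem}\label{known}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item \cite{H20} $p_c<p_t$.
\item \cite{Tnon,H16} Almost surely there is no infinite $p_c$-cluster.
\item \cite{NS,HPS,S} For each $p$, the number of infinite $p$-clusters is a.s.\
  a constant in $\{0,1,\infty\}$. It is $\infty$ if $p_c<p<p_u$, and $1$ if
  $p>p_u$.
\item \cite{HPS} If $p_c<p<p_u$, then a.s.\ every infinite $p$-cluster has
  uncountably many ends.
\item \cite{HPS} For each $p$, a.s.\ the infinite $p$-clusters are all light or
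  all heavy.
\end{enumerate}
\end{theorem}

If $q<p_t$, then $w^{1/2}$ is a.s.\ summable over each $q$-cluster, so every
$q$-cluster is light. Also $p_t\leq p_u$. Indeed, if the infinite $p$-cluster is
unique, then $\inf_{x,y}\tau_p(x,y)>0$ by the Harris inequality, and so
$\chi(p)=\infty$.

The next statement is the weighted form of the selection principle of \cite{M}.
Arguments of this kind for heavy clusters go back to \cite{HPS,Tnon}.

\begin{theorem}\label{selection}
Let $\NN$ be a flow-adapted collection of pairwise disjoint subsets of $V$.
Suppose that a nonempty light set $\n(N)\subseteq V$ is assigned to each $N\in\NN$
in a flow-adapted way. Then a.s.\ every $N\in\NN$ is light.
\end{theorem}

\begin{proof}
Set
\[
  f(x,y):=\E\sum_{N\in\NN}1_{x\in N,\ y\in\n(N)}\,\frac{w(y)}{w(\n(N))}.
\]
This function is invariant, and $\sum_y f(x,y)\leq1$ because the members of $\NN$
are disjoint. Theorem~\ref{mtp} gives
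\[
  \sum_{o\in O}\E\sum_{N\in\NN}1_{o\in\n(N)}\,\frac{w(N)}{w(\n(N))}\leq|O|.
\]
Hence for each $o\in O$, a.s.\ no heavy $N$ has $o\in\n(N)$. By invariance the same
is true of every vertex. The claim follows since each $\n(N)$ is nonempty.
\end{proof}

A light infinite cluster can carry a unit of mass spread in the same way. This has
the following consequence.

\begin{proposition}\label{many}
For each $q\in(p_c,p_t)$ there is $\alpha>0$ such that, for all finite
$S\subseteq V$,
\begin{equation}\label{star}
  \E[\text{number of infinite $q$-clusters meeting $S$}]\geq\alpha|S|.
\end{equation}
\end{proposition}

\begin{proof}
Let $m(x):=1_{x\in I_q}\,w(x)/w(K_q(x))$. The sum of $m$ over an infinite
$q$-cluster is $1$, so $\sum_{x\in S}m(x)$ is at most the number of infinite
$q$-clusters meeting $S$. Since $q>p_c$ and all $q$-clusters are light,
$\E[m(x)]>0$. This expectation depends only on the orbit of $x$, so one may take
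$\alpha:=\min_{o\in O}\E[m(o)]$.
\end{proof}

\section{The Wired Forest}\label{sec:wired}

\subsection{The Complement of the Infinite Clusters}

The first step is a tail bound for finite clusters. For a single vertex of a
non-amenable transitive graph, exponential decay is a theorem of Hermon and
Hutchcroft \cite{HH}, who also count connections from a finite set to infinity.
A version for several sources, uniform in $p$, is needed here. The short proof
below uses the cluster repulsion method of Pete \cite{Pete} and Hutchcroft
\cite{H23}.

\begin{lemma}\label{finite}
Suppose \eqref{star} holds for $q$ and $\alpha$, and let $q<p<1$. Then for all
finite nonempty $A\subseteq V$ and all $n\geq1$,
\[
  \P(|K_p(A)|=n)\leq\frac{2d}{\alpha}\Big(\frac{1-p}{1-q}\Big)^{\alpha n/2}.
\]
\end{lemma}

\begin{proof}
For finite $S$, let $t(S)$ be the number of edges in $\partial S$ whose endpoint
outside $S$ starts a $q$-open ray avoiding $S$. An infinite $q$-cluster meeting $S$
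contains a ray starting in $S$, and the last edge by which this ray leaves $S$ is
counted by $t(S)$. Different clusters give different edges, so
$\E[t(S)]\geq\alpha|S|$. As $t(S)\leq d|S|$, it follows that
\[
  \P\big(t(S)\geq\alpha|S|/2\big)\geq\frac{\alpha}{2d}.
\]
The variable $t(S)$ depends only on edges with no endpoint in $S$, while the event
$\{K_p(A)=S\}$ depends only on edges with an endpoint in $S$. They are therefore
independent. Summing over all $S$ with $|S|=n$ gives
\begin{equation}\label{touch}
  \frac{\alpha}{2d}\,\P(|K_p(A)|=n)\leq
  \P\big(|K_p(A)|=n,\ \text{at least $\alpha n/2$ edges join $K_p(A)$ to $I_q$}\big).
\end{equation}

To bound the right side, condition on the set of $q$-open edges, which determines
$I_q$, and on the labels of all edges with no endpoint in $I_q$. If $A$ meets
$I_q$, then $K_p(A)$ is infinite. Otherwise, the conditioning determines the set
$K'$ of vertices joined to $A$ by $p$-open paths avoiding $I_q$. The edges from
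$K'$ to $I_q$ are $q$-closed, and their labels are conditionally independent and
uniform on $(q,1]$. If $K_p(A)$ is finite, then $K_p(A)=K'$ and all these edges are
$p$-closed. Each of them is $p$-closed with conditional probability $(1-p)/(1-q)$.
Thus the right side of \eqref{touch} is at most $((1-p)/(1-q))^{\alpha n/2}$.
\end{proof}

\begin{definition}
For $p<p'\leq1$ and $A\subseteq V$, let $C_{p,p'}(A)$ be the set of vertices joined
to $A\setminus I_p$ by a $p'$-open path that avoids $I_p$.
\end{definition}

The next proof uses a change of measure of the kind familiar from the study of
anchored expansion \cite{CP}.

\begin{proposition}\label{complement}
For each $p_0\in(p_c,1)$ there are $\varepsilon,c,M>0$ with the following property.
If $p_0\leq p<p'\leq\min(p+\varepsilon,1)$, then for all finite $A\subseteq V$ and
all $n\geq1$,
\[
  \P(|C_{p,p'}(A)|\geq n)\leq M\,2^{|A|}e^{-cn}.
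\]
In particular, $C_{p,p'}(A)$ is a.s.\ finite.
\end{proposition}

\begin{proof}
By Theorem~\ref{known}(a) one may fix $q$ with $p_c<q<\min(p_0,p_t)$. Let $\alpha$
be given by Proposition~\ref{many}, and set
$\beta:=((1-p_0)/(1-q))^{\alpha/2}<1$. Choose $\varepsilon>0$ so that
$(1+\varepsilon/p_0)^d\beta<1$, and call this number $e^{-c}$.

For finite sets $\emptyset\neq B\subseteq S$, let $\mathcal{E}(B,S)$ be the event
that every edge of $\partial S$ is $p$-closed and every vertex of $S$ is joined to
$B$ by a $p'$-open path inside $S$. The two requirements concern disjoint sets of
edges, and the second concerns at most $d|S|$ edges. Replacing $p$ by $p'$
multiplies the probability of any configuration of those edges by at most
$(p'/p)^{d|S|}$. With $p$ in place of $p'$, the event is $\{K_p(B)=S\}$. Therefore
\begin{equation}\label{change}
  \P(\mathcal{E}(B,S))\leq(1+\varepsilon/p_0)^{d|S|}\,\P(K_p(B)=S).
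\end{equation}

Now suppose $|C_{p,p'}(A)|\geq n$, and let $B:=A\setminus I_p$. The set
$C_{p,p'}(A)$ is a union of finite $p$-clusters. Start with $S:=K_p(B)$. As long as
$|S|<n$, some $p'$-open edge leads from $S$ to another $p$-cluster in
$C_{p,p'}(A)$; add that cluster to $S$. The procedure stops at a finite $S$ with
$|S|\geq n$ for which $\mathcal{E}(B,S)$ occurs. By \eqref{change} and
Lemma~\ref{finite},
\begin{align*}
  \P(|C_{p,p'}(A)|\geq n)
  &\leq\sum_{\emptyset\neq B\subseteq A}\ \sum_{k\geq n}
     (1+\varepsilon/p_0)^{dk}\,\P(|K_p(B)|=k)\\
  &\leq2^{|A|}\,\frac{2d}{\alpha}\sum_{k\geq n}e^{-ck}.\qedhere
\end{align*}
\end{proof}

\subsection{The Classification of Wired Trees}

The link between the forest and percolation is Lemma~\ref{wiredfacts}(c) in the
appendix: a path of $\Fw$ between two vertices of $I_p$ is $p$-open. It is known
that the labels accepted by invasion percolation have limit superior $p_c$
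\cite{HPS}. The next result controls every ray of the forest, whether or not an
invasion follows it.

\begin{proposition}\label{rays}
Almost surely, every ray of $\Fw$, with edges $e_1,e_2,\dots$, satisfies
$\limsup_n U(e_n)\leq p_c$. Consequently, for every $p>p_c$, every ray of $\Fw$
eventually stays in $I_p$.
\end{proposition}

\begin{proof}
Write $\varepsilon(p_0)$ for the constant of Proposition~\ref{complement}. Almost
surely, $C_{p,p'}(\{x\})$ is finite for all $x\in V$ and all rational
$p_c<p_0\leq p<1$, where $p':=\min(p+\varepsilon(p_0),1)$. Work on this event.

Suppose that some ray of $\Fw$ has $p^*:=\limsup_n U(e_n)>p_c$. Choose a rational
$p_0\in(p_c,p^*)$, and then a rational $p\in[p_0,p^*)$ with
$p+\varepsilon(p_0)>p^*$. All but finitely many edges of the ray are $p'$-open, and
infinitely many are $p$-closed. If the ray visited $I_p$ infinitely often, then by
Lemma~\ref{wiredfacts}(c) every edge after the first visit would be $p$-open. So
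the ray visits $I_p$ only finitely often. A tail of the ray is then $p'$-open and
avoids $I_p$. If $x$ is the first vertex of this tail, then $C_{p,p'}(\{x\})$ is
infinite, a contradiction.

For the last claim, a tail of the ray is $p$-open and so lies in $I_p$.
\end{proof}

The first question of the introduction can now be answered.

\begin{theorem}[Classification of Wired Trees]\label{wired}
Almost surely:
\begin{enumerate}[label=(\alph*)]
\item every wired tree has exactly one end,
\item every wired tree is light,
\item there are infinitely many wired trees.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(a):} Wired trees are infinite by Lemma~\ref{wiredfacts}(a). Suppose one of
them contains a bi-infinite simple path. By Theorem~\ref{known}(b), some edge of
the path has a label $u>p_c$. By Proposition~\ref{rays}, applied in both
directions, only finitely many edges of the path have label at least $u$. Hence the
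path has an edge $e$ of greatest label. Each endpoint of $e$ starts a ray with all
labels less than $U(e)$, contrary to Lemma~\ref{wiredfacts}(b).

\emph{(b):} Fix $q\in(p_c,p_t)$. Let $\NN$ be the collection of wired trees, and
set $\n(T):=T\cap I_q$. This set is nonempty by Proposition~\ref{rays}. By
Lemma~\ref{wiredfacts}(c) it lies in a single $q$-cluster, so it is light.
Theorem~\ref{selection} shows that $T$ is light.

\emph{(c):} The wired trees are light and they cover $V$, which is heavy.
\end{proof}

\subsection{Descendants of a Vertex}

\begin{definition}
By Theorem~\ref{wired}, each vertex $x$ starts exactly one ray of $\Fw$. The
\textbf{wired vertex-shift} $\HH$ sends $x$ to the next vertex of this ray. The set
of \textbf{descendants} of $x$ is
$D(x):=\{y:\HH^n(y)=x\text{ for some }n\geq0\}$.
\end{definition}

Each $D(x)$ is finite, since otherwise K\"onig's lemma would give a second ray from
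$x$. In the terminology of \cite{M}, the shift $\HH$ has no primeval elements. A
bound on the size of $D(x)$ is given next.

\begin{theorem}\label{tail}
For each $p\in(p_c,1)$ there are $a,b>0$ such that, for all $x\in V$ and $n\geq1$,
\[
  \P(|D(x)|\geq n,\ x\notin I_p)\leq a\,e^{-bn}.
\]
\end{theorem}

\begin{proof}
Let $s>p_c$ and $y\in I_s$. By Proposition~\ref{rays}, $\HH^n(y)\in I_s$ for large
$n$. Lemma~\ref{wiredfacts}(c) then shows that
\begin{equation}\label{closed}
  \text{if $y\in I_s$, then the edge $\{y,\HH(y)\}$ is $s$-open and $\HH(y)\in I_s$.}
\end{equation}

Take $\varepsilon,c,M$ from Proposition~\ref{complement} with $p_0:=p$. Choose
$p=s_0<s_1<\dots<s_k=1$ with $s_{j+1}-s_j\leq\varepsilon$, and set
\[
  D_j:=\{x\}\cup(D(x)\cap I_{s_j}).
\]
These sets increase with $j$, and $D_k=D(x)$. By \eqref{closed}, each $D_j$ is
connected, and $D_0=\{x\}$ when $x\notin I_p$.

For $B\subseteq V$, let $B^+$ be the set of vertices adjacent to $B$. Suppose
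$y\in D_{j+1}\setminus D_j$, and follow $y,\HH(y),\HH^2(y),\dots$ up to the last
vertex before $D_j$ is entered. The vertices visited lie outside $I_{s_j}$, the
last of them lies in $D_j^+$, and the edges used are $s_{j+1}$-open by
\eqref{closed}. Hence
\[
  D_{j+1}\setminus D_j\subseteq C_{s_j,s_{j+1}}(D_j^+).
\]

A connected set $B\ni x$ with $|B|\leq m$ is the range of a walk from $x$ with $2m$
steps, pauses being allowed. So there are at most $(d+1)^{2m}$ such sets, and each
has $|B^+|\leq dm$. Apply Proposition~\ref{complement} to each of the deterministic
sets $B^+$. For a sufficiently large integer $L\geq2$, not depending on $m$, $j$ or
$x$, this gives
\[
  \P(|D_j|\leq m,\ |D_{j+1}|>Lm)
  \leq(d+1)^{2m}M\,2^{dm}e^{-c(L-1)m}\leq Me^{-m}.
\]
If $x\notin I_p$ and $|D(x)|>L^km$, then for some $j<k$ one has $|D_j|\leq L^jm$
and $|D_{j+1}|>L^{j+1}m$. Therefore
\[
  \P(|D(x)|>L^km,\ x\notin I_p)\leq kMe^{-m}
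\]
for all integers $m\geq1$, which proves the claim.
\end{proof}

\section{Properties of the Free Forest}\label{sec:free}

Each free tree contains a wired tree. By Proposition~\ref{rays}, each free tree
therefore meets $I_p$ for every $p>p_c$.

\begin{definition}
A $p$-cluster is \textbf{split} if it meets more than one free tree.
\end{definition}

By Lemma~\ref{freefacts}(a), a $p$-cluster is split exactly when the $p$-open edges
of $\Ff$ fail to connect it. Whether a $p$-open edge belongs to $\Ff$ depends only
on the labels of $p$-open edges. Hence the split $p$-clusters are determined by the
truncated labels $\min(U(e),p)$.

\subsection{Ends of Free Trees}

\begin{lemma}\label{unsplit}
If $q<p_t$, then a.s.\ no $q$-cluster is split.
\end{lemma}

\begin{proof}
The definition of $\chi$ gives $\tau_q(x,y)\leq\chi(q)(w(x)/w(y))^{1/2}$. Since
$\tau_q$ is symmetric, the same bound holds with $x$ and $y$ exchanged on the
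right. Thus
\[
  \sum_y\tau_q(x,y)^2
  \leq\chi(q)\sum_y\tau_q(x,y)\Big(\frac{w(y)}{w(x)}\Big)^{1/2}\leq\chi(q)^2.
\]
By the van den Berg--Kesten inequality, the left side bounds the expected number of
vertices lying on a $q$-open cycle with $x$. Any two vertices of a $2$-connected
graph lie on a common cycle. So a.s.\ every block of the $q$-open graph is finite,
where a block is a maximal $2$-connected subgraph or a bridge.

If a $q$-open edge has the greatest label on a cycle, then that cycle is $q$-open
and lies in the block of the edge. Hence $\Ff$ restricts on each block to the
minimal spanning tree of that finite block. It follows that the $q$-open edges of
$\Ff$ connect every block, and so every $q$-cluster.
\end{proof}

\begin{theorem}\label{freeends}
Almost surely, every free tree has uncountably many ends.
\end{theorem}

\begin{proof}
Fix $q\in(p_c,p_t)$, so that $q<p_u$. A free tree $T$ meets some infinite
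$q$-cluster $K$. By Lemma~\ref{unsplit}, $T$ contains a spanning tree of the
$q$-open graph on $K$. By Theorem~\ref{known}(d), that graph has uncountably many
ends. In a connected locally finite graph, every end contains a ray of any given
spanning tree. Rays chosen in this way from different ends have no common tail, so
they belong to different ends of $T$.
\end{proof}

\subsection{The Number of Free Trees}

The following lemma adapts the merging argument of H\"aggstr\"om and Peres
\cite{HP}, with Theorem~\ref{selection} in place of unimodularity.

\begin{lemma}\label{nochoice}
Let $p_c<p<p_u$. There is no flow-adapted choice of a single $p$-cluster $K_*$ that
is determined by the truncated labels $\min(U(e),p)$.
\end{lemma}

\begin{proof}
Suppose $K_*$ is such a choice. Theorem~\ref{selection} shows that $K_*$ is a.s.\
heavy, as otherwise it would be a light set assigned to the heavy set $V$. By
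Theorem~\ref{known}(e), all infinite $p$-clusters are then heavy.

For an infinite $p$-cluster $K\neq K_*$, let $R(K)$ be its distance from $K_*$ in
$G$, and let $\n(K)$ be the set of its vertices at that distance.
Theorem~\ref{selection}, applied to those $K$ for which $\n(K)$ is finite, shows
that a.s.\ every $\n(K)$ is infinite. Since degrees are bounded, there are
infinitely many disjoint paths of length $R(K)$ from $K$ to $K_*$.

Fix $p'\in(p,p_u)$ and condition on the truncated labels. The labels of $p$-closed
edges are conditionally independent and uniform on $(p,1]$, so a.s.\ one of these
paths is $p'$-open. Hence all infinite $p$-clusters lie in one $p'$-cluster.

On the other hand, if $x\in I_{p'}$, then the wired ray from $x$ is $p'$-open by
\eqref{closed}, and it enters $I_p$ by Proposition~\ref{rays}. So every infinite
$p'$-cluster contains an infinite $p$-cluster. The infinite $p'$-cluster is
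therefore unique, contrary to $p'<p_u$.
\end{proof}

\begin{theorem}\label{freenumber}
The number of free trees is a.s.\ $1$ or a.s.\ $\infty$.
\end{theorem}

\begin{proof}
By ergodicity the number is a.s.\ a constant $N$. Assume that $N<\infty$.

It is first shown that, for each $p<p_u$, a.s.\ no $p$-cluster is split. By
Lemma~\ref{freefacts}(b), each pair of free trees is met by at most one common
$p$-cluster. So there are at most $\binom N2$ split $p$-clusters. Suppose that with
positive probability there is at least one, and fix $p'$ with
$\max(p,p_c)<p'<p_u$. Condition on the labels truncated at $p$. This determines the
split $p$-clusters, and some finite set of edges joins them all. With positive
conditional probability those edges are $p'$-open. By ergodicity, it then holds
almost surely that split $p$-clusters exist and all lie in a single $p'$-cluster.
This $p'$-cluster is flow-adapted and is determined by the labels truncated at
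$p'$, contrary to Lemma~\ref{nochoice}.

Almost surely no label equals $p_u$. So two vertices of the same $p_u$-cluster lie
in the same $p$-cluster for some rational $p<p_u$. By the previous paragraph, every
$p_u$-cluster is contained in one free tree. Moreover, every free tree meets
$I_{p_u}$, because $p_u>p_c$.

Suppose two distinct infinite $p_u$-clusters lie in the same free tree. A path of
$\Ff$ between them contains an edge $e$ with $U(e)>p_u$. Choose a rational
$p\in(p_u,U(e))$. By Theorem~\ref{known}(c), the two clusters lie in the same
$p$-cluster. Lemma~\ref{freefacts}(a) then makes the path $p$-open, which is false.

Thus $N$ equals the number of infinite $p_u$-clusters. This number lies in
$\{0,1,\infty\}$ by Theorem~\ref{known}(c), so $N=1$.
\end{proof}

\section{Connections with Unimodular Graphs}\label{sec:unimodular}

In this section $G$ is any quasi-transitive graph, and $\Gamma$ may be unimodular.
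Two preprints of 2026 assert the following.
\begin{enumerate}[label=(\roman*)]
\item \cite{O1} If $p_c<1$, then a.s.\ there is no infinite $p_c$-cluster.
\item \cite{O2} If $G$ is non-amenable, then $p_c<p_u$, and for some $q>p_c$ the
  matrix $\tau_q$ is a bounded operator on $\ell^2(V)$.
\end{enumerate}

\begin{corollary}
Assume \emph{(i)} and \emph{(ii)}.
\begin{enumerate}[label=(\alph*)]
\item If $p_c<1$, then a.s.\ every wired tree has one end.
\item If $G$ is non-amenable, then the conclusions of Theorems~\ref{tail} and
  \ref{freenumber} hold.
\end{enumerate}
\end{corollary}

\begin{proof}
Only the unimodular case remains to be treated.

\emph{(a):} Combine (i) with the theorem of \cite{LPS} quoted in the introduction.

\emph{(b):} Let $q>p_c$ be such that $\tau_q$ is bounded, with norm $\|\tau_q\|$.
By monotonicity, $q$ may be taken arbitrarily close to $p_c$. Let $X$ be the number
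of infinite $q$-clusters meeting a finite set $S$. The Cauchy--Schwarz inequality
gives $|S\cap I_q|^2\leq X\sum_{x,y\in S}1_{y\in K_q(x)}$, and a second application
gives
\[
  \big(\E|S\cap I_q|\big)^2\leq\E[X]\,\|\tau_q\|\,|S|.
\]
Since $\E|S\cap I_q|\geq|S|\min_{o\in O}\P(o\in I_q)$, the bound \eqref{star} holds.
Propositions~\ref{complement} and \ref{rays} and Theorems~\ref{wired}(a) and
\ref{tail} use only \eqref{star} and the absence of infinite $p_c$-clusters. The
proof of Theorem~\ref{freenumber} uses in addition only $p_c<p_u$,
Theorem~\ref{selection}, and parts (c) and (e) of Theorem~\ref{known}. These remain
valid for unimodular $\Gamma$, where heavy means infinite.
\end{proof}

In the unimodular case, the statement about the number of free trees also follows
from (ii) and \cite{Tind}. Two questions are not settled here. The second question
of the introduction is not answered for amenable graphs. Also, in the unimodular
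classification of \cite{M}, an infinite component with no primeval element has
infinite foils, the foil of $x$ being the set of $y$ with $\HH^n(y)=\HH^n(x)$ for
some $n$. It is not determined here whether the foils of the wired vertex-shift are
infinite when $\Gamma$ is non-unimodular.

\appendix
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{theorem}{0}
\section*{Appendix: Deterministic Properties of the Forests}

The facts below are elementary, and most are implicit in \cite{LPS}. They hold for
any distinct labels and for all $p$ at once. Note first that $\Ff$ is acyclic,
since it omits the edge of greatest label on each cycle.

\begin{lemma}\label{wiredfacts}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item $\Fw\subseteq\Ff$, and every wired tree is infinite.
\item If $e\in\Fw$, then some endpoint of $e$ lies in a finite component of the
  graph of edges with labels less than $U(e)$.
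\item A simple path of $\Fw$ joining two vertices of $I_p$ is $p$-open.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ have the least label in $\partial S$, with $S$ finite. No path with labels
less than $U(e)$ can leave $S$, and $S$ contains exactly one endpoint of $e$. This
proves (b) and the inclusion in (a). If a wired tree had a finite vertex set $S$,
then the edge of least label in $\partial S$ would belong to $\Fw$, which is absurd.

For (c), let $e$ be the edge of greatest label on the path, and suppose $U(e)>p$.
Each endpoint of $e$ is joined along the path to a vertex of $I_p$ by edges of
smaller label. So both endpoints lie in infinite components of the graph in (b), a
contradiction.
\end{proof}

\begin{lemma}\label{freefacts}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item A simple path of $\Ff$ joining two vertices of the same $p$-cluster is
  $p$-open.
\item Two distinct $p$-clusters cannot both meet each of two distinct free trees.
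\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $e$ be the edge of greatest label on the path, and suppose $U(e)>p$.
The rest of the path, together with a $p$-open path between its extremities, joins
the endpoints of $e$ using labels less than $U(e)$. This contradicts $e\in\Ff$.

For (b), suppose that the $p$-clusters $K\neq K'$ both meet the free trees
$T\neq T'$. Take a simple path from $K$ to $K'$ in $T$ and another in $T'$. They are
disjoint, and neither is $p$-open. Let $e$ be the edge of greatest label on their
union, so that $U(e)>p$. The other edges of the two paths, together with a $p$-open
path in $K$ and one in $K'$, join the endpoints of $e$ using labels less than
$U(e)$. Again this contradicts $e\in\Ff$.
\end{proof}

\end{document}
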